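# Stochastic Maps as Langevin Processes on a Random Clock: Continuous Approximation and Stable Distribution to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order continuous approximation of Kessler and Burov for one-dimensional maps with Gaussian noise is extended to all orders, with rigorous error bounds. Every trajectory of an analytic map with small steps is shown to be a trajectory of an autonomous Langevin equation read at random times, up to a force that is exponentially small in the inverse step length. The drift and the multiplicative noise follow from one explicit recursion, run with both signs of the noise variance. The same recursion gives the stable distribution pointwise, with an exponentially small error in the effective potential. This bound is uniform as the noise vanishes and involves no mixing rate or non-degeneracy assumption. We also obtain a stability criterion, and show that the one conjectured by Kessler and Burov fails in both directions, even for arbitrarily small analytic drifts.

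## I. Introduction

Noisy dynamics in continuous time is commonly modelled by the Itô stochastic differential equation (SDE)

$$dX_t=b(X_t)\,dt+c(X_t)\,dW_t. \tag{1}$$

In one dimension its equilibrium density is explicit, being proportional to $c^{-2}\exp\int 2b/c^2$. Many processes, from cell division to the numerical integration of Eq. (1), advance instead in discrete steps. They are described by a stochastic map (SM),

$$X_{n+1}=G(X_n)+\eta_n,\qquad G(x)=x+a(x), \tag{2}$$

where the $\eta_n$ are independent centred Gaussian variables of variance $\nu=\sigma^2$. No comparable formula is available for the stable (that is, stationary) distribution of Eq. (2).

Kessler and Burov [1] approximated the SM by Eq. (1) with

$$c_{\rm KB}=\frac{\sigma}{1+a'/2},\qquad b_{\rm KB}=\frac{a-\frac14a''c_{\rm KB}^2}{1+a'/2}. \tag{3}$$

The resulting density is proportional to $e^{-H_{\rm KB}}$, where

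$$H_{\rm KB}=-\frac2\nu\int a\,dx-\frac{a^2}{2\nu}-\ln\Big|1+\frac{a'}2\Big|. \tag{4}$$

Their derivation stops at second order and has no error estimate. They conjectured that the first two terms of Eq. (4) decide whether a stable distribution exists.

The same problem is studied in numerical analysis. Shardlow [2] constructed a modified SDE of weak order two and found an obstruction at higher order; see also [3]. Debussche and Faou [4] and Kopec [5] reached every fixed order, using generators with higher derivatives that belong to no SDE. The invariant measure alone can be expanded to every fixed order [4–6] and encoded in a modified drift [7,8]. These results hold in any dimension, but they concern averages at fixed temperature. Their long-time constants depend on the mixing rate, which is exponentially small for several wells and weak noise. Kelly [9] obtained pathwise modified equations, driven by piecewise smooth paths in place of a Wiener process. For weak noise, Reimann and Talkner [10] developed path-integral and WKB asymptotics.

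There is a simple reason why a non-linear SM is not a diffusion observed at integer times. One-dimensional diffusions obey detailed balance. For Eq. (2), a cycle $x\to y\to z\to x$ and its reverse have equal weight only if

$$G(x)(y-z)+G(y)(z-x)+G(z)(x-y)=0,$$

and this holds identically only for affine $G$.

We avoid the obstruction by letting the observation times fluctuate. This gives a true Langevin equation at every order (Theorem 1), a pointwise formula for the stable distribution (Theorem 2), and a stability criterion (Theorem 3).

Several ingredients are borrowed. Embedding a discrete process at stopping times goes back to Skorokhod, and our interpolation adapts the construction of Bass [11]; see [12] for embeddings of chains in diffusions. Lagrangian coordinates for the heat equation are standard [13]. So is optimal truncation on shrinking complex domains [14,15].

## II. Interpolation of a Single Step

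Let $I$ be a closed interval, possibly all of $\mathbb R$. Write $I_\ell$ for the real points at distance at most $\ell$ from $I$, and $\Omega_\ell$ for the complex points at distance less than $\ell$. We assume throughout:

**(A)** $G$ is a smooth increasing diffeomorphism of $\mathbb R$, and $a$ extends holomorphically to $\Omega_4$ with $|a|\le\epsilon$.

The number 4 only fixes the unit of length. The small parameter is the step length $\lambda=\epsilon+\sigma$, and the ratio $\sigma/\epsilon$ is arbitrary.

A *frame* is a smooth family of increasing maps $Y(\theta,\cdot)$, $0\le\theta\le1$, with $Y(0,x)=x$ and $Y(1,x)=G(x)$. Dots and primes denote $\partial_\theta$ and $\partial_x$. Put

$$\kappa=\frac1{Y'^2},\qquad F_\pm[Y]=Y'\dot Y\pm\frac\nu2\frac{Y''}{Y'}. \tag{5}$$

We look for two frames in which these expressions do not depend on $\theta$:

$$F_+[Y_+]=w_+(x),\qquad F_-[Y_-]=w_-(x). \tag{6}$$

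To solve Eq. (6) approximately, let $s=\pm\nu$, start from $Y_0=x$, and iterate

$$w_{k+1}=\frac{a+\frac s2\int_0^1Y_k''/Y_k'^2\,d\theta}{\int_0^1d\theta/Y_k'},\qquad
\dot Y_{k+1}=\frac{w_{k+1}}{Y_k'}-\frac s2\frac{Y_k''}{Y_k'^2}, \tag{7}$$

with $Y_{k+1}(0,x)=x$. The choice of $w_{k+1}$ ensures $Y_{k+1}(1,x)=G(x)$. The first step gives $w_1=a$ and $Y_1=x+\theta a$. Each iterate at $x$ involves only finitely many derivatives of $a$ at $x$.

Fix an order $N\ge1$ with $N\lambda\le c_0$, where $c_0$ is a small constant. From now on $Y_\pm,w_\pm$ denote the $N$th iterates for $s=\pm\nu$, and

$$\zeta_\pm=F_\pm[Y_\pm]-w_\pm$$

are their defects. With an absolute constant $K\ge4$ fixed in the next proof, set

$$\varrho=K(N\epsilon+N^2\nu),\qquad \gamma=\epsilon\varrho^{N-1},\qquad \delta=\epsilon\varrho^N. \tag{8}$$

We take $c_0$ so small that $\varrho\le1/4$. For fixed $N$, $\delta$ is of order $\epsilon(\epsilon+\nu)^N$. The choice $N=\lfloor c_0/\lambda\rfloor$ gives

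$$\delta\le\epsilon\,2^{-c_0/\lambda}. \tag{9}$$

Constants $C$ never depend on $\epsilon$, $\sigma$, $N$ or $I$.

**Lemma 1.** *On $[0,1]\times I_2$, for either sign and $i\le2$,*

$$|\partial_x^i(Y-x)|+|\partial_x^iw|\le C\epsilon,\qquad |w-a|\le C\epsilon(\epsilon+\nu),\qquad |Y_+-Y_-|\le C\epsilon\nu,$$

$$|\zeta|\le C\gamma(|w|+\nu),\qquad |\zeta|+|\zeta'|\le C\gamma(\epsilon+\nu)\le C\delta .$$

*Proof.* Let $\|\cdot\|_\ell$ be the supremum over $[0,1]\times\Omega_\ell$, put $v=\dot Y$, and allow $s$ to be complex. Fix $k\ge1$ with $\varrho_k:=K(k\epsilon+k^2|s|)\le1/2$. If $\|v\|_\ell\le2\epsilon$ and $\ell\le4$, Cauchy's estimates give

$$|Y'-1|\le2k\epsilon\le\tfrac14,\qquad |sY''|\le4k^2|s|\epsilon\le\epsilon\qquad\text{on }\Omega_{\ell-1/k}.$$

The output of Eq. (7) is linear in the pair $(a,sY'')$. Its coefficients are bounded and Lipschitz in $Y'$ on the set $\sup_\theta|Y'-1|\le1/4$. Hence, for a suitable absolute $K$, two such inputs $v,\bar v$ have outputs that differ on $\Omega_{\ell-1/k}$ by at most

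$$C\big(\epsilon\|Y'-\bar Y'\|_{\ell-1/k}+|s|\,\|Y''-\bar Y''\|_{\ell-1/k}\big)\le\varrho_k\|v-\bar v\|_\ell .$$

Apply this $k$ times, starting from $v_0=0$ and $v_1=a$ on $\Omega_4$. The geometric series keeps every iterate below $2\epsilon$, and we obtain

$$\|v_{k+1}-v_k\|_3+\|w_{k+1}-w_k\|_3\le\epsilon\varrho_k^{\,k}. \tag{10}$$

Cauchy's estimates now give the first bound. For $s=\pm\nu$ and $1\le i\le\min(N,3)$, summing Eq. (10) gives

$$\|w_N-w_i\|_3\le\epsilon\sum_{k\ge i}[Kk^2(\epsilon+\nu)]^i\,2^{i-k}\le C\epsilon(\epsilon+\nu)^i. \tag{11}$$

The case $i=1$ is the second bound.

For $1\le k<N$, the increment $v_{k+1}-v_k$ is holomorphic in $s$ and bounded by $\epsilon2^{-k}$ on $|s|\le1/(4Kk^2)$. By the Schwarz lemma, its values at $s=\pm\nu$ differ by at most $8Kk^22^{-k}\epsilon\nu$. Summing over $k$ gives the third bound.

Finally, Eq. (7) implies

$$\zeta=(Y_N'-Y_{N-1}')\dot Y_N+\frac s2\Big(\frac{Y_N''}{Y_N'}-\frac{Y_{N-1}''}{Y_{N-1}'}\Big),\qquad |\dot Y_N|\le C(|w_N|+\nu).$$

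Since $\|Y_N-Y_{N-1}\|_3\le\gamma$, Cauchy's estimates give the bounds on $\zeta$ and $\zeta'$. ∎

In particular, $1/2\le\kappa\le2$ on $I_2$.

## III. Stochastic Map Approximation to All Orders

Define the potentials

$$H_\pm(x)=-\frac2\nu\int^xw_\pm . \tag{12}$$

For $x\in I_1$, let $Z=Z(\theta,x)$ solve $Y_+(\theta,Z)=Y_-(\theta,x)$. Our Langevin equation is Eq. (1) with

$$c^2(x)=\nu\int_0^1\frac{e^{H_+(x)-H_+(Z)}}{Y_+'(\theta,Z)\,Y_-'(\theta,x)}\,d\theta,\qquad b(x)=\frac{c^2(x)}\nu\,w_-(x). \tag{13}$$

Lemma 1 gives $|Z-x|\le C\epsilon\nu$, and therefore $|c^2/\nu-1|\le C\epsilon$.

**Theorem 1.** *Assume (A) and $N\lambda\le c_0$. For any initial condition, the SM can be realized together with a continuous process $\xi$, a Wiener process $W$ and stopping times $0=\tau_0<\tau_1<\cdots$ such that*

$$X_n=\xi_{\tau_n},\qquad |\tau_{n+1}-\tau_n-1|\le C\epsilon\qquad\text{for all }n.$$

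*Whenever $\xi$ is in $I$, it obeys*

$$d\xi_\tau=[\,b(\xi_\tau)+f_\tau]\,d\tau+c(\xi_\tau)\,dW_\tau, \tag{14}$$

*with an adapted force satisfying $|f_\tau|\le C\delta$.*

*Proof.* Extend $Y_-$ to the whole line as

$$Y=x+\theta a+\varphi\,(Y_--x-\theta a),$$

where the smooth cutoff $\varphi$ equals 1 on $I_1$ and vanishes outside $I_2$. We have $Y'=1+O(\epsilon)$ on $I_2$ and $Y=(1-\theta)x+\theta G$ elsewhere. Thus each $Y(\theta,\cdot)$ is a diffeomorphism of $\mathbb R$.

Write $\eta_n=\sigma(B_{n+1}-B_n)$ with a Wiener process $B$. For $n\le t\le n+1$, put $\theta=n+1-t$ and define $\Xi_t$ by

$$Y(\theta,\Xi_t)=G(X_n)+\sigma(B_t-B_n).$$

The end values of the frame give $\Xi_n=X_n$ and $\Xi_{n+1}=X_{n+1}$, so $\Xi$ is continuous. Itô's formula gives $\sigma\,dB=-\dot Y\,dt+Y'\,d\Xi+\frac\nu2\kappa Y''\,dt$. In $I$ this reads

$$d\Xi=\kappa\,(w_-+\zeta_-)\,dt+\sigma\sqrt\kappa\,dB. \tag{15}$$

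Apart from the defect, time enters only through a factor $\kappa$ common to the drift and the variance. A change of clock removes it. Set $d\tau/dt=\nu\kappa/c^2(\Xi_t)$ when $\Xi_t\in I$, and $d\tau/dt=1$ otherwise. This rate is $1+O(\epsilon)$.

By Lévy's characterization, $W_{\tau(t)}=\int_0^t(d\tau/dt)^{1/2}dB$ defines a Wiener process in the time-changed filtration. The $\tau_n=\tau(n)$ are stopping times of that filtration. The process $\xi_{\tau(t)}=\Xi_t$ satisfies Eq. (14) with $f=c^2\zeta_-/\nu$. ∎

Start $\xi$ in $I$ and stop it at time $T$ or on leaving $I$. By Girsanov's theorem and Pinsker's inequality, its law is within $C\delta\sqrt T/\sigma$ in total variation of the corresponding law for Eq. (1).

The lowest orders can be written out. With $Y=x+y$, Eq. (6) becomes

$$\dot y=w-\mathcal N,\qquad w=a+\int_0^1\mathcal N\,d\theta,\qquad \mathcal N=y'\dot y+\frac s2\frac{y''}{1+y'}.$$

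Count each factor of $a$ or $s$ as one order, and put $g=aa'+sa''/2$. Then $y=\theta a+\frac12\theta(1-\theta)g+\cdots$. The second-order part of $w$ is $g/2$, and its third-order part is $\frac1{12}(ag'-a'g+\frac s2g'')-\frac s6a'a''$. For $N\ge3$ this gives

$$w_\pm=a+\frac{aa'}2\pm\frac{\nu a''}4+\frac{a^2a''}{12}\pm\frac\nu{12}(aa'''-a'a'')+\frac{\nu^2a''''}{48}+O\big(\epsilon(\epsilon+\nu)^3\big). \tag{16}$$

To justify the remainder, replace $(a,s)$ by $(za,zs)$. By the proof of Lemma 1, the iterate $w_3$ is holomorphic and $O(\epsilon|z|)$ for $|z|\le1/[18K(\epsilon+\nu)]$. Its defect is $O(z^4)$, so its cubic Taylor polynomial is the one just computed. Cauchy's estimate in $z$ and Eq. (11) then give Eq. (16).

Inserting $Z-x=-\frac\nu2\theta(1-\theta)a''+\cdots$ in Eq. (13) yields

$$\frac{c^2}\nu=1-a'+\frac56a'^2-\frac13aa''+\cdots,$$

$$b=a-\frac{aa'}2-\frac{\nu a''}4+\frac{aa'^2}3-\frac{a^2a''}4+\frac{\nu a'a''}3-\frac{\nu aa'''}{12}+\frac{\nu^2a''''}{48}+\cdots. \tag{17}$$

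Equations (3) and (4) are the midpoint rule for the first frame. They result exactly from taking $Y=x+\theta a$ and evaluating $w_\pm=F_\pm[Y]$ and $c^2=\nu\kappa$ at $\theta=1/2$.

## IV. Stable Distributions

Suppose that the SM has a stable distribution. Its density $\pi$ is a Gaussian convolution, so it is smooth and positive. We compare $\pi$ with $P=e^{-H_+}$, using the fact that no net current passes any point.

For $X$ with density $\pi$, let $R(\theta,z)$ be the distribution function of $G(X)+\sqrt{1-\theta}\,\eta$, and let $\rho=R_z$. Then

$$R_\theta=-\tfrac\nu2\rho_z,\qquad R(1,G(x))=R(0,x). \tag{18}$$

The second relation uses stationarity and the monotonicity of $G$. In any frame, put $r=\rho(\theta,Y)Y'$. Since $\rho_z=\kappa(r'-rY''/Y')$, the current $j=\rho\dot Y-\frac\nu2\rho_z$ has two forms:

$$j=\kappa\Big(F_+r-\frac\nu2r'\Big)=F_-\,\kappa r-\frac\nu2(\kappa r)'. \tag{19}$$

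Equation (18) gives $j=\frac d{d\theta}R(\theta,Y)$, and hence

$$\dot r=j',\qquad \int_0^1j\,d\theta=0,\qquad r(0,x)=r(1,x)=\pi(x). \tag{20}$$

Now use the frame $Y_-$ and set

$$q(x)=\int_0^1\kappa r\,d\theta=\int_0^1\frac{\rho(\theta,Y_-)}{Y_-'}\,d\theta .$$

The second form of the current gives $\frac\nu2q'=w_-q+\int_0^1\zeta_-\kappa r\,d\theta$. Because $r>0$,

$$\Big|\frac\nu2(\ln q)'-w_-\Big|\le\sup|\zeta_-|\le C\delta\qquad\text{on }I_1. \tag{21}$$

The same argument applies to the trial density. Define $\tilde R(\theta,Y_+(\theta,x))=\int^xP$, put $\tilde\rho=\tilde R_z$, and form $\tilde q$ from $\tilde\rho$ as above. Equation (13) says that $c^2=\nu\tilde q/P$.

The identity (19) is algebraic, so it holds for $\tilde\rho$ too. Its first form, in the frame $Y_+$, gives

$$\tilde R_\theta=-\tfrac\nu2\tilde\rho_z-\beta\tilde\rho,\qquad \beta(\theta,Y_+)=\zeta_+/Y_+'.$$

Also $\tilde R(1,G(x))=\tilde R(0,x)$. We can therefore repeat the derivation of Eq. (21), with $\zeta_--\beta Y_-'$ in place of $\zeta_-$:

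$$\Big|\frac\nu2(\ln\tilde q)'-w_-\Big|\le C\delta\qquad\text{on }I_1. \tag{22}$$

These bounds control an average over one step. To obtain $\pi$ itself, we need the drift to point inward at the ends of the interval:

**(B)** $I=[x_1,x_2]$, and for some $m\in(0,1]$ we have $a\ge m\epsilon$ on $[x_1-1,x_1]$ and $a\le-m\epsilon$ on $[x_2,x_2+1]$.

**Theorem 2.** *Assume (A) and (B), and let $\pi$ be a stable density of the SM. There are positive constants $c_0,c_1,C$, depending only on $m$, such that for $N\lambda\le c_0$ and a suitable additive constant in $H_+$,*

$$\sup_{I}|\ln\pi+H_+|\le\Delta:=\frac{C(1+|I|)}{\nu}\big(\delta+e^{-c_1/\lambda}\big). \tag{23}$$

*The equilibrium density of the Langevin equation (13), suitably normalized, obeys the same bound. In the stationary state, the mean time per step that $\xi$ spends in any Borel set $S\subset I$ equals $\int_S\pi$ up to a factor between $e^{-\Delta}$ and $e^{\Delta}$.*

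With the choice (9), the error in the effective potential $-\nu\ln\pi$ is exponentially small in $1/\lambda$, however weak the noise. The last assertion says that the random clock is unbiased to the same accuracy as the density.

*Proof.* We use the Krylov–Safonov Harnack inequality [16] in the following form. Suppose $D\ge0$ has bounded weak derivatives $D_t,D',D''$ and solves

$$D_t=A_2D''+A_1D'+A_0D+f\quad\text{in }(-3,0]\times(-2,2).$$

Suppose the coefficients are measurable, with $\frac14\le A_2\le1$ and $|A_1|,|A_0|\le\Lambda$. Then

$$\sup_{[-2,-1]\times[-1,1]}D\le C_\Lambda\Big(\inf_{|x|\le1}D(0,x)+\sup|f|\Big). \tag{24}$$

We work in the frame $Y_+$ and drop the subscript on $w$ and $\zeta$. Put $u=r/P$. By Eq. (20), $u$ extends to a continuous function of $t=-\theta$ with period 1. It is smooth on each closed period and equals $\pi/P$ at integer times. Equations (19) and (20) give

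$$Pu_t=\big[\kappa P(\tfrac\nu2u'-\zeta u)\big]'.$$

For a $C^2$ function $\Psi(x)$, set $\psi=\frac\nu2\Psi'$ and $U_\pm=ue^{\mp\Psi}$. Then

$$\partial_tU_\pm=\tfrac\nu2\kappa U_\pm''+M_\pm U_\pm'+V_\pm U_\pm, \tag{25}$$

where

$$M_\pm=\kappa(w\pm2\psi-\zeta)+\tfrac\nu2\kappa',\qquad
V_\pm=[\kappa(\pm\psi-\zeta)]'+\frac{2\kappa}\nu(w\pm\psi)(\pm\psi-\zeta). \tag{26}$$

*Step 1: reference points.* Fix the constant in $H_+$ so that $q=\tilde q$ at one point of $I$. By Eqs. (21) and (22),

$$|\ln(q/\tilde q)|\le\Delta_0:=C(1+|I|)\delta/\nu\qquad\text{on }I_1.$$

The ratio $q(x)/\tilde q(x)$ is a weighted mean over $\theta$ of the values of $u$ at $Z(\theta,x)$. So each $x\in I_1$ has a reference point $(t,z)$ with

$$|z-x|\le C\epsilon\nu\le\nu/\lambda\le\sigma,\qquad |\ln u(t,z)|\le\Delta_0. \tag{27}$$

*Step 2: a rough bound.* For $\Psi=0$ we have $|M|\le C\epsilon$ and $|V|\le C(\epsilon+\epsilon^2/\nu)$. Measure length in units of $\nu/\lambda$ and time in units of $\nu/\lambda^2\le1$. The coefficients of Eq. (25) are then bounded, and Eq. (24) applies to $u$.

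By periodicity, any two phases can be joined by a time interval of length between 1 and 2. Such an interval is covered by at most $2\lambda^2/\nu$ applications of Eq. (24). Together with Eq. (27), this gives

$$|\ln u|\le\Delta_0+A/2\quad\text{on }I_1,\qquad A=C_1\lambda^2/\nu, \tag{28}$$

with an absolute constant $C_1$.

*Step 3: a barrier.* Let $\mu=c_1/\lambda$ and $\chi(y)=\cosh y-y^2/2$. Define

$$E(x)=A\,\frac{\chi(\mu\,{\rm dist}(x,I))}{\chi(\mu)},\qquad \Gamma=C_2\gamma+e^{-\mu},\qquad \Psi=\Gamma\big(H_+-\min_{I_1}H_+\big)+E.$$

We choose first $C_2$ large, then $c_1$ small, then $c_0$ small. This makes $\Gamma$ as small as needed. The constants $C$ in Steps 3 and 4 do not depend on these choices.

For $y\ge0$ one has $\cosh y\le3\chi$ and $0\le\chi''\le2\chi'+1$. Hence $E$ is $C^2$, equals $A$ at the ends of $I_1$, and is at most $6Ae^{-\mu}$ on $I$. Moreover,

$$|E'|\le3\mu E,\qquad 0\le E''\le\min\big(3\mu^2E,\;2\mu|E'|+6\mu^2Ae^{-\mu}\big). \tag{29}$$

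Since $\mu\sigma\le c_1$, the function $E$ changes by at most a factor 2 over a distance $2\sigma$.

On $I$ we have $E'=0$. On $I_1\setminus I$, assumption (B) and Lemma 1 show that $w$ points inward and $|w|\ge m\epsilon/2$. Thus $\psi=-\Gamma w+\frac\nu2E'$ has the sign opposite to $w$, and

$$|\psi|=\Gamma|w|+\tfrac\nu2|E'|.$$

We claim that

$$V_+<0<V_-\qquad\text{at all points of }I_1\text{ where }|w|\ge\sigma. \tag{30}$$

At such a point, Lemma 1 and the choice of $C_2$ give $|\zeta|\le|\psi|/2$. If $E'\neq0$ there, then $|w|\ge m\lambda/4$, while $\frac\nu2|E'|\le\frac32C_1c_1\lambda$. So in all cases $|\psi|\le|w|/2$. The last term of $V_\pm$ therefore has the claimed sign, and its modulus is at least

$$\frac{|w||\psi|}{4\nu}\ge\frac\Gamma4+\frac{|wE'|}8 .$$

By Lemma 1 and Eq. (29), the modulus of the first term of $V_\pm$ is at most

$$C\Gamma(\epsilon+\nu)+C\nu(\epsilon+\mu)|E'|+Cc_1^2e^{-\mu}\le C(\epsilon+\nu+c_1)\big(\Gamma+|wE'|\big).$$

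This is smaller, which proves Eq. (30).

*Step 4: the extrema.* Let $U_*$ be the maximum of $U_+$, or the minimum of $U_-$, over all $t$ and $x\in I_1$. Let it be attained at $(t_*,x_*)$. We show that

$$\pm\ln U_*\le\Delta_0+C\Gamma. \tag{31}$$

If $x_*$ lies within $2\sigma$ of an end of $I_1$, then $\Psi(x_*)\ge A/2$, and Eq. (28) suffices.

Otherwise, evaluate Eq. (25) at the extremum, using the left time derivative. This gives $\pm V_\pm\ge0$, so $|w(x_*)|<\sigma$ by Eq. (30). It follows that $|w|\le2\sigma$ on $J=[x_*-2\sigma,x_*+2\sigma]$.

Put $\omega=\Gamma$ if $J\subset I$, and $\omega=\Gamma+c_1E(x_*)$ otherwise. In the second case $m\epsilon/2\le2\sigma$, so $E\le A\le C$. Thus $\omega$ is small in both cases. On $J$, Lemma 1 and Eq. (29) give

$$|\psi|+|\zeta|\le C\sigma\omega,\qquad |\psi'|+|\zeta'|\le C\omega,$$

and consequently $|M_\pm|\le C\sigma$ and $|V_\pm|\le C\omega$.

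The function $D=\pm(1-U_\pm/U_*)$ is non-negative and vanishes at $(t_*,x_*)$. It solves Eq. (25) with the added source $\mp V_\pm$. Apply Eq. (24) with length unit $\sigma$ and time unit 1. By periodicity, $D\le C\omega$ for all $t$ and $|x-x_*|\le\sigma$. At the reference point (27) of $x_*$, this yields

$$\pm\ln U_*\le\pm\ln u(t,z)-\Psi(z)+C\omega\le\Delta_0-\tfrac12E(x_*)+C\Gamma+Cc_1E(x_*).$$

Equation (31) follows because $c_1$ is small.

*Step 5: conclusion.* Equation (31) gives $|\ln u|\le\Psi+\Delta_0+C\Gamma$ on $I_1$. On $I$,

$$\Psi\le C\Gamma\epsilon(1+|I|)/\nu+6Ae^{-\mu}.$$

Since $\Gamma(\epsilon+\nu)\le C_2\delta+e^{-\mu}$, setting $t=0$ proves Eq. (23).

The equilibrium density of the Langevin equation is proportional to $e^{-H_-}/c^2=Pe^{-H_-}/(\nu\tilde q)$. The second assertion therefore follows from Eq. (22).

In the frame $Y_-$, the function $r$ is the density of $\Xi_t$. The mean clock time per step in $S$ is thus $\int_S\nu q/c^2=\int_SPq/\tilde q$. Step 1 and Eq. (23) give the last assertion, after enlarging $C$. ∎

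### A. Linear Map

For $G(x)=px$ with $0<p<1$, both equations (6) have the exact solution

$$Y=x\sqrt{1+\theta(p^2-1)},\qquad w=\tfrac12(p^2-1)x.$$

Equation (13) then gives

$$b=x\ln p,\qquad c^2=\frac{\nu\ln p^2}{p^2-1},$$

and the clock gives $\tau_n=n$. This is the familiar Ornstein–Uhlenbeck process whose values at integer times have exactly the law of the map. Equation (3) reproduces the stationary variance of this process, but not its relaxation rate.

### B. Non-Linear Maps

Let $a=\epsilon f$, with a fixed $f$ that is real analytic near $[x_1,x_2]$ and satisfies $f(x_1)>0>f(x_2)$. After a change of length unit, the local conditions in (A) and (B) hold. There may be any number of wells, and their extrema may be degenerate.

Theorem 2 identifies the leading error of Eq. (4). Let $x,y\in I$ be two fixed points of $G$, and let $\nu\le\epsilon^2$. Take $N=3$ and use Eq. (16). Since $\int_x^ya^2a''=-2\int_x^yaa'^2$, we find

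$$\ln\frac{\pi(y)}{\pi(x)}=H_{\rm KB}(x)-H_{\rm KB}(y)-\frac1{3\nu}\int_x^ya\,a'^2+O\Big(\frac{\epsilon^4}\nu\Big). \tag{32}$$

Unless the integral vanishes, the second-order formula misjudges the relative weight of two wells by an exponentially large factor once $\nu\ll\epsilon^3$. The formula of order $N$ has a small relative error for $\epsilon^{N+1}\ll\nu\le\epsilon$. With the choice (9), the relative error stays small down to exponentially weak noise.

For $a=-z\tanh x$ with small $z>0$, the hypotheses hold after rescaling on all large intervals, with the same $m$. Equation (23) then controls $\ln[\pi(x)/\pi(0)]$ on the whole line, with $1+|x|$ in place of $1+|I|$.

### C. Approximation Limits

The results require one dimension, independent Gaussian noise and a small analytic drift. We have not shown that the exponent $1/\lambda$ is optimal. For an Euler scheme with time step $h$ at fixed temperature, it is of order $h^{-1/2}$.

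The clock is calibrated in the stationary state, and we claim no all-order accuracy for transition probabilities at a fixed time. This is visible in Eq. (17). The coefficient of $a^2a''$ is $-1/4$, whereas the flow that interpolates the noiseless map at integer times has $+1/12$.

### D. Stability criterion

We now take $I=\mathbb R$, so that $a$ is bounded and holomorphic in a strip. Assumption (B) is not needed. Let $\bar\zeta=\sup|\zeta_-|\le C\delta$, and put

$$p_\pm(x)=\exp\big[-H_-(x)\pm2\bar\zeta|x|/\nu\big].$$

**Theorem 3.** *Assume (A) with $I=\mathbb R$, and $N\lambda\le c_0$. The SM has a stable distribution if $\int p_+<\infty$. It has none if $\int p_-=\infty$.*

*Proof.* If a stable distribution exists, Eq. (21) gives $q\ge{\rm const}\cdot p_-$ with a positive constant. But $\int q\le\sup\kappa\le2$. This proves the second statement.

For the first, choose a non-negative $C^2$ function $L$ with

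$$L'(x)=\frac2{\nu p_+(x)}\int_x^{\pm\infty}p_+\qquad\text{for }\pm x\ge1.$$

For $|x|\ge1$, the derivative $L'$ has the sign of $x$, and

$$\tfrac\nu2L''+(w_-+\bar\zeta\,{\rm sgn}\,x)L'=-1.$$

By Eq. (15), the drift of $L(\Xi_t)$ is therefore at most $-1/2$ outside $[-1,1]$, and it is bounded inside. Itô's formula, with localization, gives a constant $M$ such that

$$0\le L(X_0)-\frac T2+M\int_0^T{\rm Prob}(|\Xi_t|\le1)\,dt$$

for every $T$ and any fixed $X_0$.

The coefficients of Eq. (15) are $O(\lambda)$. Chebyshev's inequality thus gives

$${\rm Prob}(|X_{\lceil t\rceil}|\le2)\ge\tfrac12\,{\rm Prob}(|\Xi_t|\le1).$$

Hence the time averages of ${\rm Prob}(|X_n|\le2)$ do not tend to zero. For a Feller chain with no invariant probability, such averages tend to zero on every compact set [17, Theorem 12.1.2]. A stable distribution therefore exists. ∎

With the choice (9), the normalizability of $e^{-H_-}$ decides stability, unless an exponentially small tilt of the effective potential can change it.

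The conjecture of [1] uses $-2\int a-a^2/2$ in place of $\nu H_-$. It already conflicts with the known ergodicity region of piecewise linear maps with large, unequal slopes [18], but such maps lie outside the range of a continuous approximation. The following example lies inside that range:

$$a(x)=h\tanh\frac x4\,\Big(\cos x+\cos2x+\frac{h^2}{16}\Big),\qquad 0<\nu\le|h|. \tag{33}$$

Assumption (A) holds on $\mathbb R$ with $\epsilon=C|h|$ when $|h|$ is small. As $x\to\pm\infty$,

$$-2\int_0^xa-\frac{a^2}2=-\frac{h^3}8|x|+O(1). \tag{34}$$

Take $N=3$, so that $\bar\zeta=O(h^4)$. In Eq. (16), every displayed term except $a$ and $a^2a''/12$ is the derivative of a bounded function. For $f=\cos x+\cos2x$, the mean of $f^2f''$ is $-3/2$. Therefore

$$\nu H_-(x)=-2\Big(\frac{h^3}{16}-\frac{h^3}8+O(h^4)\Big)|x|+O(1)=\Big(\frac{h^3}8+O(h^4)\Big)|x|+O(1). \tag{35}$$

The slopes in Eqs. (34) and (35) have opposite signs, so Theorem 3 contradicts the conjecture in both directions:

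- For small $h>0$, the map has a stable distribution although $H_{\rm KB}\to-\infty$.
- For small $h<0$, it has none although $e^{-H_{\rm KB}}$ decays exponentially.

The term $a^2a''/12$ is small at each point, but it is not a total derivative. It accumulates with distance and acts as a ratchet.

## V. Summary

A non-linear stochastic map cannot be a diffusion observed at integer times. When its steps are small and its drift is analytic, it is a Langevin process observed at slightly irregular times, up to an exponentially small force. The recursion (7) supplies the coefficients: the variance $+\nu$ gives the stable distribution, and the variance $-\nu$ gives the ratio of drift to diffusion. The formulas of Kessler and Burov are the midpoint rule for its first frame.

Because the stationary current vanishes, the error bounds need no mixing estimate and remain uniform for weak noise and many wells. The third-order term already changes the weights of metastable states by large factors, and it can decide whether a stable distribution exists. Extensions to non-Gaussian noise and to several dimensions are not treated here.
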